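\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\bi}{\mathbf i}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title[Toda blow-ups, the Pontryagin product and powers of $\pi$]{Blow-ups of the Toda lattice, the Pontryagin product and powers of $\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Toda lattice, real flag manifold, incidence numbers, Pontryagin product, periods, finite Chevalley groups}

\maketitle
\tableofcontents

\section{Introduction}

This article gives short proofs of two theorems of Casian and Kodama \cite{CK}, which read the cohomology of a real flag manifold from the blow-ups of a Toda lattice. Let $\mathfrak g$ be a real split semisimple Lie algebra of rank $l$, with Weyl group $W$ and longest element $w_*$. Let $\check G$ be the real points of the simply connected split group with the transposed Cartan matrix, $\check B$ a Borel subgroup, and $\check K$ a maximal compact subgroup.

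The Toda lattice of $\mathfrak g$ attaches to each sign vector $\epsilon\in\{\pm1\}^l$ a polytope with vertex set $W$. A trajectory along its edges from $e$ to $w$ blows up a certain number $\eta(w,\epsilon)$ of times. These numbers and the accompanying changes of sign define a graph $\mathcal G_\epsilon$ on $W$ (Definitions \ref{eta} and \ref{graph}). The main theorem of \cite{CK} is the following; its precise form is Theorem \ref{main}.

\begin{Theorem}\label{T1}
For $\epsilon=(-\ldots-)$, the edges of $\mathcal G_\epsilon$ are exactly the non-zero incidence numbers between the Bruhat cells of $\check G/\check B$. The graphs for the other $\epsilon$ do the same for cohomology with coefficients in the other $\check K$-equivariant local systems of rank one.
\end{Theorem}

The proof in \cite{CK} relies on the representation-theoretic computation of incidence numbers by Casian and Stanton \cite{CS}. For constant coefficients these numbers had been found by Kocherlakota \cite{Ko} with Morse theory; see also \cite{Ma} for type $A$ and \cite{LR} for a formula in terms of heights. The closest approach to ours is that of Rabelo and San Martin \cite{RS}, who parametrize the cells by cubes, and of Patr\~ao and Sandoval \cite{PS}, who lift the cubes to $\check K$. They analyze the attaching maps face by face and obtain the degrees from sums of Cartan integers over inversion sets. Liu and Liu \cite{LL} lift the complex of \cite{PS} to motivic homology and split it by characters after inverting $2$.

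We use the same cubes, but we multiply them. The cellular chains of $\check K$ form a ring under the Pontryagin product, as in the classical treatment of $SO(n)$ \cite[\S3.D]{Ha}. The point is that \emph{the sign rule of the Toda lattice is a commutation relation in this ring}. Theorem \ref{T1} then follows from the Leibniz rule, and the only degree to compute is that of the reversal of an interval.

For the second theorem, write $\eta(w)=\eta(w,(-\ldots-))$ and
\[
p(q)=(-1)^{\ell(w_*)}\sum_{w\in W}(-1)^{\ell(w)}q^{\eta(w)} .
\]

\begin{Theorem}\label{T2}
Let $d_1,\ldots,d_g$ be the degrees of the basic invariants of the Weyl group of $\check K$, where $g=\operatorname{rank}\check K$. Then $p(q)=\prod_{j=1}^g(q^{d_j}-1)$. If $q$ is an odd prime power and $\sqrt{-1}\in\F_q$, then
\[
p(q)=q^{-r}|\check K(\F_q)|,\qquad r=\dim\check K-\deg p .
\]
\end{Theorem}

In \cite{CK} this is deduced from the Frobenius eigenvalues of \cite{CS} and the Lefschetz formula in \'etale cohomology. The number $\eta(w)$ is also known as the odd length of $w$. Under that name, product formulas for the individual types are given by Brenti and Carnevale \cite{BC} and by Stembridge \cite{Stm}, who also expresses them through the degrees of a reflection group.

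Our proof treats all types at once. The same commutation relation shows that \emph{the integral of a rational invariant form over the cell of $w$ is a rational multiple of $\pi^{\eta(w)}$}. The classical generators of $H^*(\check K;\R)$ have periods in $\pi^{d_j}\Q$, and we compare exponents. The idea that powers of $\pi$ detect weights comes from Hodge theory (cf.\ \cite[\S9.1]{De}), although no Hodge theory is used.

Both mechanisms can be seen for $\mathfrak g=\mathfrak{sl}(2;\R)$. Here $\check K$ is a circle with vertices $1,z$ and arcs $c,zc$, and $\partial c=z-1$. In the local system where $z$ acts by $-\epsilon$, the incidence number is $-(1+\epsilon)$. For $\epsilon=+$ it is $-2$, and the Toda solution $a(t)=1/\cosh^2t$ is regular. For $\epsilon=-$ it is $0$, and the solution $a(t)=-1/\sinh^2t$ blows up once. In the second case $c$ becomes a cycle on which the angle form has period $\pi^1$, and $p(q)=q-1$.

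No result of the papers on flag manifolds or odd length cited above is used. The proof of Theorem \ref{T1} needs only the Bruhat decomposition and cellular homology. That of Theorem \ref{T2} also uses the classical description of the cohomology of a compact group, the order formula for split reductive groups, and the transcendence of $\pi$. The computation in \cite{CK} of the multiplicity of the Painlev\'e divisor is a separate result and is not treated here.

\section{Notation and standard facts}

From now on we write $G,B,K$ for $\check G,\check B,\check K$.

\subsection{The group and its flag manifold}
Fix a Chevalley basis $\{h_i,e_\beta\}$ of $\operatorname{Lie}(G)$, with Cartan subalgebra $\mathfrak h$. Let $\theta$ be the involution with $\theta e_\beta=-e_{-\beta}$ and $\theta=-1$ on $\mathfrak h$. The group $K=G^\theta$ is compact and connected, and its Lie algebra $\mathfrak k$ has the basis $X_\beta=e_\beta-e_{-\beta}$, $\beta>0$. Each root gives a homomorphism $\Phi_\beta:SL_2\to G$, defined over $\Z$, which takes the rotation through $x$ to $\exp(xX_\beta)$. For the $i$th simple root we write $X_i$, and put
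\[
\psi_i(x)=\exp(xX_i),\qquad z_i=\psi_i(\pi).
\]
The group $T=K\cap B$ is isomorphic to $(\Z/2)^l$, with basis $z_1,\ldots,z_l$. Let $(C_{i,j})$ be the Cartan matrix of $\mathfrak g$, so that $s_i\alpha_j=\alpha_j-C_{j,i}\alpha_i$ for its simple roots. Since $G$ has the transposed matrix, $\Ad(z_j)X_i=(-1)^{C_{j,i}}X_i$, that is,
\begin{equation}\label{comm}
\psi_i(x)\,z_j=z_j\,\psi_i\big((-1)^{C_{j,i}}x\big).
\end{equation}

Inversion identifies $G/B$ with $\mathcal B=B\backslash G=T\backslash K$. By the \emph{cell of $w$} we mean $B\backslash BwB$; in $G/B$ this is $Bw^{-1}B/B$ (see Remark \ref{label}). The $K$-equivariant local systems on $\mathcal B$ with stalk $\Z$ are given by the characters $\chi:T\to\{\pm1\}$. Following \cite{CK}, we denote such a system by $\mathcal L_\epsilon$, where $\epsilon_i=-\chi(z_i)$. Every $\epsilon$ occurs, and the constant system has $\epsilon=(-\ldots-)$.

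We use two standard properties of the Bruhat decomposition $G=\coprod_wBwB$ (see \cite[\S\S3,\,8]{St1}):
\begin{itemize}
\item[(B1)] $BwB\cdot Bs_iB\subset BwB\cup Bws_iB$.
\item[(B2)] If $\ell(ws_i)>\ell(w)$, multiplication $BwB\times_BBs_iB\to Bws_iB$ is a diffeomorphism.
\end{itemize}
As in $SL_2$, the arc $\psi_i((0,\pi))$ maps diffeomorphically onto $B\backslash Bs_iB$.

\subsection{Signs in the Toda lattice}
The Toda lattice is the system $\dot b_i=a_i$, $\dot a_i=-a_i\sum_jC_{i,j}b_j$, with solutions $a_j=a_j^0\prod_i\tau_i^{-C_{j,i}}$. Along an edge of type $i$ of the polytope, a blow-up occurs when $a_i<0$, and then $\tau_i$ changes sign. Accordingly, \cite{CK} lets $W$ act on the signs $\epsilon_j=\operatorname{sgn}a_j$ by
\begin{equation}\label{rule}
(s_i\epsilon)_j=\epsilon_j\,\epsilon_i^{C_{j,i}} .
\end{equation}
This is the natural action on characters of the root lattice of $\mathfrak g$, if we put $\epsilon(\alpha_j)=\epsilon_j$.

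\begin{Definition}[\cite{CK}]\label{eta}
Given $\epsilon$ and a word $\bi=(i_1,\ldots,i_k)$, let
\[
\sigma_n=(s_{i_{n-1}}\cdots s_{i_1}\epsilon)_{i_n},\qquad n=1,\ldots,k .
\]
The $n$th step is a \emph{blow-up} if $\sigma_n=-1$. If $\bi$ is a reduced word for $w=s_{i_1}\cdots s_{i_k}$, then $\eta(w,\epsilon)$ is its number of blow-ups.
\end{Definition}

We have $\sigma_n=\epsilon(\gamma_n)$, where $\gamma_n=s_{i_1}\cdots s_{i_{n-1}}\alpha_{i_n}$. For a reduced word the $\gamma_n$ list, without repetition, the positive roots made negative by $w^{-1}$. Hence $\eta(w,\epsilon)$ does not depend on the word.

\section{The graph of blow-ups}

\begin{Definition}[\cite{CK}]\label{graph}
The graph $\mathcal G_\epsilon$ has vertex set $W$, and an edge $v\Rightarrow w$ when
\[
\text{a) } v\le w,\quad
\text{b) } \ell(w)=\ell(v)+1,\quad
\text{c) } \eta(v,\epsilon)=\eta(w,\epsilon),\quad
\text{d) } v^{-1}\epsilon=w^{-1}\epsilon .
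\]
\end{Definition}

Let $\bi$ be a reduced word for $w$, and let $\bi\setminus n$ be the word with the $n$th letter deleted. By the subword property of the Bruhat order, a) and b) hold if and only if some $\bi\setminus n$ is a reduced word for $v$. This $n$ is unique, because $v=s_{\gamma_n}w$.

\begin{Proposition}\label{edge}
If $\bi$ and $\bi\setminus n$ are reduced words for $w$ and $v$, then $v\Rightarrow w$ if and only if $\sigma_n=+1$.
\end{Proposition}

\begin{proof}
Suppose the $n$th step changes the sign vector. Then $\sigma_n=-1$ by \eqref{rule}, and d) fails because the later steps act bijectively. Suppose it does not. Then deleting it affects neither the final sign vector nor the other $\sigma$'s. So d) holds, and c) holds exactly when $\sigma_n=+1$.
\end{proof}

We can now state Theorem \ref{T1} precisely. It is proved in Section \ref{proof}.

\begin{Theorem}\label{main}
Let $\epsilon\in\{\pm1\}^l$. In the cellular cochain complex computing $H^*(\mathcal B;\mathcal L_\epsilon)$, the coefficient of the cell of $w$ in the coboundary of the cell of $v$ is $\pm2$ if $v\Rightarrow w$ in $\mathcal G_\epsilon$, and $0$ otherwise.
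\end{Theorem}

\section{The ring of cellular chains of $K$}

Put $K_w=K\cap BwB$ and $K^k=\bigcup_{\ell(w)\le k}K_w$. For any word $\bi$ of length $k$, let
\[
\psi_\bi(x_1,\ldots,x_k)=\psi_{i_1}(x_1)\cdots\psi_{i_k}(x_k).
\]
The following cells are those of \cite{RS,PS}.

\begin{Proposition}\label{cells}
The components of the sets $K_w$ are the cells of a CW structure on $K$, and $K^aK^b\subset K^{a+b}$. If $\bi$ is a reduced word for $w$, the maps $t\psi_\bi$ on $[0,\pi]^k$, $t\in T$, are characteristic maps for the $|T|$ cells in $K_w$, and are diffeomorphisms on the open cube. If $\bi$ is not reduced, then $\psi_\bi([0,\pi]^k)\subset K^{k-1}$.
\end{Proposition}

\begin{proof}
For a reduced word, (B2) and induction show that $(b,x)\mapsto b\,\psi_\bi(x)$ is a diffeomorphism $B\times(0,\pi)^k\to BwB$. It restricts to a diffeomorphism $T\times(0,\pi)^k\to K_w$.

By (B1), a product $Bs_{i_1}B\cdots Bs_{i_k}B$ meets $BvB$ only if $v$ is the product of a subword. This gives $K^aK^b\subset K^{a+b}$ and the last assertion. As $\psi_i(0)$ and $\psi_i(\pi)$ lie in $B$, it also shows that the boundary of the cube goes into $K^{k-1}$. So $K^k$ is obtained from $K^{k-1}$ by attaching finitely many cubes, since a continuous bijection from a compact space to a Hausdorff space is a homeomorphism.
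\end{proof}

Thus the multiplication of $K$ is cellular. It makes the cellular chain complex $\mathcal A=\bigoplus_kH_k(K^k,K^{k-1};\Z)$ an associative ring with $\mathcal A_0=\Z[T]$, in which
\[
\partial(ab)=(\partial a)\,b+(-1)^{\deg a}a\,\partial b
\]
(see \cite[\S3.B]{Ha}). Let $c_i\in\mathcal A_1$ be the arc $\psi_i|_{[0,\pi]}$. Then $c_{i_1}\cdots c_{i_k}$ is the class of the cube $\psi_\bi$. It is an oriented cell if $\bi$ is reduced, and zero otherwise.

Let $y_i=-z_i$, the negative being taken in the ring $\Z[T]$. The second relation below should be compared with \eqref{rule}.

\begin{Proposition}\label{relations}
In $\mathcal A$ we have
\[
\partial c_i=-(1+y_i),\qquad c_i\,y_j=y_j\,y_i^{C_{j,i}}\,c_i .
\]
\end{Proposition}

\begin{proof}
The arc $c_i$ runs from $1$ to $z_i$, which gives the first relation. If $C_{j,i}$ is even, then $c_iz_j=z_jc_i$ by \eqref{comm}. If it is odd, then \eqref{comm} reads
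\begin{equation}\label{flip}
\psi_i(x)\,z_j=z_jz_i\,\psi_i(\pi-x),
\end{equation}
an identity also used in \cite{PS}. Since $x\mapsto\pi-x$ reverses the interval, $c_iz_j=-z_jz_ic_i=z_jy_ic_i$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

The map $K\to\mathcal B$ is a covering with group $T$. So the cellular chain complex of $\mathcal B$ with coefficients in $\mathcal L_\epsilon$ is
\[
M_\epsilon=\Z\otimes_{\Z[T]}\mathcal A,\qquad\text{where $y_j$ acts on $\Z$ by $\epsilon_j$},
\]
and the cochain complex is its dual. Note that $M_\epsilon$ is still a right $\mathcal A$-module. Put $[\bi]=1\otimes c_{i_1}\cdots c_{i_k}$. By Proposition \ref{cells}, $M_\epsilon$ has a $\Z$-basis $\{[w]\}_{w\in W}$ of cells, with $[\bi]=\pm[w]$ for every reduced word $\bi$ of $w$, and $[\bi]=0$ if $\bi$ is not reduced.

Suppose that $u\in M_\epsilon$ satisfies $uy_j=\epsilon'_ju$ for all $j$, for some sign vector $\epsilon'$. Proposition \ref{relations} and \eqref{rule} give $(uc_i)y_j=(s_i\epsilon')_j\,uc_i$. Starting from $u=1\otimes1$ and $\epsilon'=\epsilon$, we obtain
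\begin{equation}\label{eigen}
[i_1,\ldots,i_{n-1}]\;y_{i_n}=\sigma_n\,[i_1,\ldots,i_{n-1}] .
\end{equation}
The Leibniz rule now yields
\begin{align*}
\partial[\bi]&=\sum_{n=1}^k(-1)^n\,[i_1,\ldots,i_{n-1}]\,(1+y_{i_n})\,c_{i_{n+1}}\cdots c_{i_k}\\
&=\sum_{n=1}^k(-1)^n(1+\sigma_n)\,[\bi\setminus n].
\end{align*}
Take $\bi$ to be a reduced word for $w$. The coefficient of $[v]$ is $\pm(1+\sigma_n)$ if $\bi\setminus n$ is a reduced word for $v$, and $0$ if there is no such $n$. By Proposition \ref{edge}, it is $\pm2$ when $v\Rightarrow w$ and $0$ otherwise. \qed

\begin{Example}\label{A2}
For $A_2$ and $\epsilon=(--)$, both $(1,2,1)$ and $(2,1,2)$ have $\sigma=(-,+,-)$. Hence
\[
\partial[1]=\partial[2]=0,\quad \partial[1,2]=2[1],\quad \partial[2,1]=2[2],\quad \partial[1,2,1]=2[1,1]=0 .
\]
The edges are $s_1\Rightarrow s_1s_2$ and $s_2\Rightarrow s_2s_1$. The integral cohomology groups are $\Z$, $0$, $(\Z/2)^2$, $\Z$.
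\end{Example}

\begin{Remark}\label{label}
In \cite{CK} the cells are written as $NwB/B$, with $N$ the unipotent radical of $B$. Example \ref{A2} shows that $w\mapsto w^{-1}$ need not preserve $\mathcal G_\epsilon$, so in that notation the vertex $w$ must be read as the cell $Nw^{-1}B/B$. This affects only the names of the vertices.
\end{Remark}

\section{Periods of $K$ and the polynomial $p(q)$}

In this section $\epsilon=(-\ldots-)$, and $M=M_\epsilon\otimes\Q$ is the rational chain complex of $\mathcal B$. We compute periods first from the cells and then from invariant theory.

\subsection{Blow-ups and powers of $\pi$}
Call a left-invariant form on $K$, or a polynomial on $\mathfrak k$, \emph{rational} if it has rational coefficients in the basis $\{X_\beta\}$. A left-invariant form descends to $\mathcal B=T\backslash K$, so it can be integrated over elements of $M$.

\begin{Proposition}\label{period}
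If $\omega$ is a rational left-invariant form of degree $\ell(w)$, then
\[
\int_{[w]}\omega\in\pi^{\eta(w)}\,\Q .
\]
\end{Proposition}

\begin{proof}
Let $\bi$ be a reduced word for $w$, and write $\psi_\bi^*\omega=f\,dx_1\wedge\cdots\wedge dx_k$ on $\R^k$. The left-invariant Maurer--Cartan form $\vartheta$ pulls back to
\[
\sum_n\Ad\big(\psi_{i_{n+1}}(x_{n+1})\cdots\psi_{i_k}(x_k)\big)^{-1}X_{i_n}\,dx_n .
\]
The entries of $\Ad\psi_i(x)$ are polynomials over $\Q$ in $\cos x$ and $\sin x$. So $f$ is a rational linear combination of products $f_1(x_1)\cdots f_k(x_k)$, where each $f_n(x)$ is $1$, $\cos mx$ or $\sin mx$ for an integer $m\ge1$.

By \eqref{eigen}, we may replace each factor $c_{i_n}$ of $[\bi]$ by $\frac12(1-\sigma_nz_{i_n})c_{i_n}$. Here $z_ic_i$ is the arc $\psi_i|_{[\pi,2\pi]}$. By \eqref{comm} and \eqref{flip}, each of the $2^k$ resulting products is an oriented cell, parametrized by $\psi_\bi$ on the corresponding subcube of $[0,2\pi]^k$. Therefore
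\[
\int_{[\bi]}\omega=I_1\cdots I_kf,\qquad
I_n=\frac12\Big(\int_0^\pi dx_n-\sigma_n\int_\pi^{2\pi}dx_n\Big).
\]
If $\sigma_n=-1$, then $I_n$ sends $1$ to $\pi$, and $\cos mx$ and $\sin mx$ to $0$. If $\sigma_n=+1$, it sends $1$ to $0$, and $\cos mx$ and $\sin mx$ to rational numbers. So there is one factor $\pi$ for each blow-up.
\end{proof}

As usual, integration of closed $k$-forms over cellular cycles is the de Rham pairing. Indeed, exact forms give zero by Stokes' formula on the cubes, since a face either parametrizes a cell or maps into the $(k-2)$-skeleton. After subtracting an exact form, we may assume that the form vanishes near the $(k-1)$-skeleton. It is then a relative cocycle, evaluated on smooth relative cycles.

\subsection{Invariant forms and the order of $K(\F_q)$}
We recall two classical results.

\smallskip
(C1) (Cartan, Borel \cite{Ca,Bo}; see also \cite[\S3]{ChS}.) Let $K$ be any compact connected Lie group, and $\Lambda$ the kernel of the exponential map of a maximal torus. Let $P_1,\ldots,P_g$ be homogeneous free generators of $\R[\mathfrak k]^K$, viewed as symmetric multilinear forms. Their degrees are the basic degrees $d_j$ of the Weyl group of $K$. The invariant $(2d_j-1)$-forms
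\[
\omega_j=P_j(\vartheta,[\vartheta,\vartheta],\ldots,[\vartheta,\vartheta])
\]
are closed, and $H^*(K;\R)$ is the exterior algebra on their classes. If $P_j(\Lambda)\subset\Q$, then the class of $\omega_j$ lies in $H^*(K;\Q)$.

\smallskip
(C2) (Chevalley; see \cite[\S2.9]{Car}.) A split connected reductive group over $\F_q$ with basic degrees $d_j$ has $q^r\prod_j(q^{d_j}-1)$ rational points, where $r=\sum_j(d_j-1)$.

\smallskip
As in \cite{CK}, $K(\F_q)$ is the group of fixed points of $\theta$ in $G(\F_q)$, for $q$ odd. The fixed point scheme of $\theta$ is smooth over $\Z[\frac12]$, with connected reductive fibers \cite[\S8]{St2}. Its rank and basic degrees are therefore the same in all characteristics other than $2$ \cite[Exp.~XXII]{SGA}. To apply (C1) and (C2) we need a maximal torus, which is supplied by Kostant's cascade of orthogonal roots.

\begin{Proposition}\label{torus}
The group $K$ has a maximal torus with $\Lambda\subset\sum_\beta\pi\Q\,X_\beta$. It is split over $\F_q$ whenever $q$ is odd and $\sqrt{-1}\in\F_q$.
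\end{Proposition}

\begin{proof}
Choose positive roots $\beta_1,\beta_2,\ldots$ of $G$, each of greatest length among those orthogonal to its predecessors, until none is left. For $i<j$, the vectors $\beta_i\pm\beta_j$ are longer than $\beta_i$ and orthogonal to its predecessors, so they are not roots. Hence the groups $\Phi_{\beta_j}(SL_2)$ commute.

Let $\mathfrak s=\sum_j\R X_{\beta_j}$ and $\mathfrak h_0=\bigcap_j\ker\beta_j\subset\mathfrak h$. Diagonalizing the rotations in each $SL_2(\mathbb C)$ carries $\mathfrak s_{\mathbb C}$ to the span of the coroots of the $\beta_j$, and fixes $\mathfrak h_0$. No root vanishes on this span, so its centralizer is $\mathfrak h_{\mathbb C}$. Thus the centralizer of $\mathfrak s$ is $\mathfrak s\oplus\mathfrak h_0$, which meets $\mathfrak k$ in $\mathfrak s$.

So $\prod_j\Phi_{\beta_j}(SO_2)$ is a maximal torus of $K$. The vectors $2\pi X_{\beta_j}$ lie in $\Lambda$ and span $\Lambda\otimes\Q$. In odd characteristic the same product is a torus of the same dimension, as the coroots are independent. It is split if $\sqrt{-1}\in\F_q$, because $SO_2$ then is.
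\end{proof}

\subsection{Proof of Theorem \ref{T2}}
Invariance under $\mathfrak k$ is a system of linear equations over $\Q$, so we may choose the $P_j$ rational. By Proposition \ref{torus}, $\pi^{-d_j}P_j$ takes rational values on $\Lambda$. For $J\subset\{1,\ldots,g\}$ put
\[
\omega_J=\bigwedge_{j\in J}\omega_j,\qquad d_J=\sum_{j\in J}d_j .
\]
Since $K$ is connected, $H^*(\mathcal B;\Q)=H^*(K;\Q)^T=H^*(K;\Q)$. By (C1), the rational left-invariant forms $\omega_J$ therefore give a basis of $H^*(\mathcal B;\R)$, and the periods of $\omega_J$ on rational cycles lie in $\pi^{d_J}\Q$.

Let $M^m\subset M$ be spanned by the $[w]$ with $\eta(w)=m$. By Theorem \ref{main} and condition c), $M$ is the direct sum of the subcomplexes $M^m$. By Proposition \ref{period}, the period of $\omega_J$ on a cycle of $M^m$ lies in
\[
\pi^m\Q\cap\pi^{d_J}\Q .
\]
As $\pi$ is transcendental, this period is zero unless $m=d_J$. The de Rham pairing is thus block diagonal. It is non-degenerate, so its blocks are square:
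\begin{equation}\label{betti}
\dim H_k(M^m)=\#\{\,J\mid \deg\omega_J=k,\ d_J=m\,\}.
\end{equation}
Take the Euler characteristic of each $M^m$. Since every $\omega_j$ has odd degree, we find
\[
\sum_{w\in W}(-1)^{\ell(w)}q^{\eta(w)}=\sum_J(-1)^{|J|}q^{d_J}=\prod_{j=1}^g(1-q^{d_j}).
\]
Now $\ell(w_*)=\dim K=\sum_j(2d_j-1)$ has the parity of $g$. Hence $p(q)=\prod_j(q^{d_j}-1)$, and $\dim K-\deg p=\sum_j(d_j-1)$. The formula for $|K(\F_q)|$ follows from (C2) and Proposition \ref{torus}. \qed

\begin{Remark}
The only cell of top dimension is $[w_*]$. So \eqref{betti} also gives the total number of blow-ups found in \cite{CK}:
\[
\eta(w_*)=\sum_jd_j=\deg p=\tfrac12(\dim K+g),
\]
which is the dimension of a Borel subalgebra of $\mathfrak k_{\mathbb C}$. The explicit polynomials listed in \cite{CK} are obtained by inserting the degrees of $\mathfrak k$. For example, in type $E_8$ we have $\mathfrak k=\mathfrak{so}(16)$, with degrees $2,4,6,8,8,10,12,14$, and $\eta(w_*)=64$.
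\end{Remark}

\end{document}
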